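\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,xcolor}
\usepackage[margin=1.1in]{geometry}
\definecolor{darkred}{rgb}{0.6,0,0}
\newcommand{\definition}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bb}{\mathbf b}
\newcommand{\bU}{\mathbf U}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Span}{span}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{restateA}{Theorem~\ref{thm:main}}
\newtheorem*{restateB}{Corollary~\ref{cor:snp}}
\newtheorem*{restateC}{Theorem~\ref{thm:inequalities}}
\newtheorem*{restateD}{Theorem~\ref{thm:multidegree}}
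\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\title{Newton polytopes of Grothendieck polynomials beyond type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that all Grothendieck polynomials of types B and C, and all involution Grothendieck polynomials, have saturated Newton polytope. Their homogenizations have M-convex support and become Lorentzian after normalization. The $K$-theoretic Schur $P$- and $Q$-polynomials are special cases. We also give inequalities for the Newton polytopes, which yield a randomized polynomial-time test for the vanishing of a coefficient. The proofs rest on a new formula: after its variables are inverted, each of these polynomials is the multidegree of an irreducible variety built from a linear space of nilpotent matrices.
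\end{abstract}

\maketitle

\section{Introduction}

Grothendieck polynomials represent the structure sheaves of Schubert varieties in the $K$-theory of a flag variety, and their lowest degree parts, the Schubert polynomials, represent the corresponding cohomology classes. Both are generating functions for subwords of a fixed word. It is nevertheless hard to see from this description which monomials occur.

Monical, Tokcan, and Yong \cite{mty19} proposed to approach this question through Newton polytopes. In type A, the support of a Schubert polynomial is the set of lattice points of a generalized permutahedron \cite{fms18}, and this leads to an efficient vanishing test for its coefficients \cite{ary21}. For a Grothendieck polynomial $\fG$ of type A, it was conjectured that $\fG$ has saturated Newton polytope (SNP) \cite{mty19}, that its normalized homogenization is Lorentzian \cite{hmms22}, and \cite{mss25} that the components $\fG^{\mathrm{bot}}$ and $\fG^{\mathrm{top}}$ of lowest and highest degree determine the support:
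\begin{equation}
\label{eqn:support}
\supp(\fG)=\bigcup_{\substack{\alpha\in\supp(\fG^{\mathrm{bot}})\\ \beta\in\supp(\fG^{\mathrm{top}})}}\{\gamma\in\ZZ^d\colon \alpha\le\gamma\le\beta\}.
\end{equation}
Here $d$ is the number of variables and $\le$ is componentwise. Chou and Setiabrata \cite{cs25} established \eqref{eqn:support}, and M-convexity of the homogenized support, for fireworks permutations; M-convexity for other families was obtained in \cite{ccmm22,hmss24}. Nguyen-Dang and Wang \cite{ndw26} then proved all three conjectures, and Cid-Ruiz \cite{cr26} extended M-convexity to double Grothendieck polynomials of type A.

We take up the same questions for the following families.
\begin{itemize}
\item The Grothendieck polynomials $\fG^{\mathrm B}_w$ and $\fG^{\mathrm C}_w$ of Kirillov and Naruse \cite{kn17}, indexed by signed permutations. They represent Schubert classes in the $K$-theory of the odd orthogonal and symplectic flag varieties. Their lowest degree parts are the Schubert polynomials of Billey and Haiman \cite{bh95}, and they include the polynomials $GP_\lambda$ and $GQ_\lambda$ of Ikeda and Naruse \cite{in13}.
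\item The involution Grothendieck polynomials $\widehat\fG_w$ (see \cite{mw27}), indexed by involutions. Their lowest degree parts are the involution Schubert polynomials, which up to powers of $2$ represent the orbit closures of the orthogonal group on the flag variety \cite{wy17,hmp18}.
\end{itemize}
In cohomology, M-convexity is a general feature of classes of irreducible varieties \cite{cclmz20}. In $K$-theory it can fail even for smooth varieties (Remark~\ref{rem:veronese}), so it has to come from structure specific to these families. Our main result is that it holds for all of them.

\begin{thm}
\label{thm:main}
Let $\fG$ be a nonzero Grothendieck polynomial of type B or C, or an involution Grothendieck polynomial. Then the normalization of the homogenization $\widetilde\fG$ is Lorentzian. In particular, $\widetilde\fG$ has M-convex support.
\end{thm}

\begin{cor}
\label{cor:snp}
Every such $\fG$ has SNP and satisfies \eqref{eqn:support}. Each homogeneous component of $\fG$ has, up to sign, a Lorentzian normalization, and the numbers of monomials in these components form a log-concave sequence.
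\end{cor}

To our knowledge SNP was not previously known for any of the three families. The Lorentzian property appears to be new even for Schubert polynomials of types B and C and for involution Schubert polynomials.

We can also say what the Newton polytope is. To $\fG(x_1,\dots,x_d)$ we attach a linear space $\fn$ of strictly upper triangular matrices, consisting of the self-adjoint or skew-adjoint matrices supported on an inversion set (Definition~\ref{defn:space}). Its dimension $\ell$ is the degree of $\fG^{\mathrm{bot}}$. To each variable $x_i$ we attach an $\fn$-stable coordinate subspace $U_i$. For $J\subseteq[d]$, set
\begin{align*}
\rho(J)&=\text{the rank of the linear map }\xi\mapsto(\xi p_i)_{i\in J}\text{ on }\fn,\text{ for generic }p_i\in U_i,\\
\tau(J)&=\dim\{(\xi p_i)_{i\in J}\colon \xi\in\fn,\ p_i\in U_i\}.
\end{align*}

\begin{thm}
\label{thm:inequalities}
For $\fG$ as in Theorem~\ref{thm:main}, the monomial $\bx^\alpha$ occurs in $\fG$ exactly when
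\[
\ell-\rho([d]\setminus J)\le\sum_{i\in J}\alpha_i\le\tau(J)\qquad\text{for all }J\subseteq[d].
\]
Each bound is attained, so $\deg\fG=\tau([d])$. The criterion can be tested in randomized polynomial time.
\end{thm}

Both theorems come from one identity. Let $Y$ be the closure of
\[
\{(p_i,\xi p_i)_{i\in[d]}\colon \xi\in\fn,\ p_i\in U_i\}\subseteq\bigoplus_{i=1}^d(U_i\oplus U_i).
\]
Give the first copy of $U_i$ the weight $u_i+t$ and the second copy the weight $u_i$.

\begin{thm}
\label{thm:multidegree}
Write $\fG=\sum_\alpha(-1)^{|\alpha|-\ell}c_\alpha\bx^\alpha$. The multidegree of the irreducible variety $Y$ is
\[
[Y]=\sum_\alpha c_\alpha\, t^{|\alpha|-\ell}\prod_{i=1}^d u_i^{\dim U_i-\alpha_i}.
\]
\end{thm}

To prove Theorem~\ref{thm:multidegree}, we degenerate $Y$ one letter at a time. The components that we can see in the limit reproduce the recursion for subwords, so the right side is a lower bound for $[Y]$. We do not analyze the remaining components directly. Instead, the case of the longest element at $t=0$ reduces to classical Schubert calculus, and positivity then forces equality for every element and every $t$. The argument applies in type A too, where it gives another proof of the Lorentzian property for Grothendieck polynomials in \cite{ndw26}. It does not cover type D or the double polynomials of types B and C (see Question~\ref{que:open}).

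Several ingredients have precedents. Inverting the variables, and passing to an incidence variety to obtain a volume polynomial, are steps in \cite{ndw26}, whose geometric model is a Bott--Samelson tower of type A. Closures in a Grassmannian of spaces of matrices with a prescribed zero pattern were studied by Liu \cite{liu10} and Pawlowski \cite{paw18}. Our degenerations are modeled on the vertex decompositions of \cite{km04,kmy09}, and ruling out unseen components by a total degree count is a familiar device, used for example in \cite{knu05}.

\section{Background}

\subsection*{Grothendieck polynomials and subwords}
Let $s_k=(k,k+1)\in S_m$, write $\bar\imath=m+1-i$, and let $w_0$ be the permutation $i\mapsto\bar\imath$. We treat four cases together. Each has a set $W\subseteq S_m$ with a length function $\ell$.
\begin{itemize}
\item \textbf{Case A.} Here $W=S_m$ and $\sigma_k=s_k$.
\item \textbf{Case B.} Here $m=2n$ and $W$ is the centralizer of $w_0$. Put $\sigma_n=s_n$, and $\sigma_k=s_ks_{m-k}$ for all other $k\in[m-1]$.
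\item \textbf{Case C.} Here $m=2n+1$ and $W$ is the centralizer of $w_0$. Put $\sigma_n=\sigma_{n+1}=(n,n+2)$, and $\sigma_k=s_ks_{m-k}$ for all other $k\in[m-1]$.
\item \textbf{Case Inv.} Here $W$ is the set of involutions in $S_m$.
\end{itemize}
In the first three cases $W$ is a Coxeter group generated by the $\sigma_k$, and $\ell$ is its length function. In cases B and C it is the group of signed permutations of rank $n\ge1$, and $\sigma_k=\sigma_{m-k}$. In case Inv, $\ell(w)$ is the average of the number of inversions and the number of $2$-cycles of $w$.

A letter $k\in[m-1]$ is a \definition{descent} of $w$ if $w(k)>w(k+1)$. Put $w^k=w\sigma_k$ in cases A, B, and C. In case Inv, put $w^k=s_kws_k$ if this differs from $w$, and $w^k=ws_k$ otherwise. Then $(w^k)^k=w$, and $\ell(w^k)$ is $\ell(w)-1$ if $k$ is a descent and $\ell(w)+1$ if it is not \cite{bb05,rs90}. Define
\[
w\circ k=\begin{cases}w&\text{if $k$ is a descent of $w$},\\ w^k&\text{otherwise.}\end{cases}
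\]
In cases A and Inv, the operations $\circ\, k$ and $\circ\, k'$ commute when $|k-k'|\ge2$. The \definition{product} of a word $(k_1,\dots,k_r)$ is $\mathrm{id}\circ k_1\circ\dots\circ k_r$, evaluated from the left.

\begin{defn}
For $\bb=(b_1,\dots,b_d)$ with $0\le b_i\le m$, let $Q(\bb)$ be the word made of $d$ consecutive \definition{rows}, the $i$-th of which is $(1,2,\dots,b_i-1)$. A \definition{subword} $P$ is a set of positions in $Q(\bb)$, and $\wt(P)_i$ is the number of its positions in row $i$. Set
\[
\fG(w,\bb)=\sum_{P}(-1)^{|P|-\ell(w)}\bx^{\wt(P)},
\]
summed over the subwords with product $w$. Let $\fS(w,\bb)$ be the part of degree $\ell(w)$.
\end{defn}

We write $m^N$ for $N$ copies of $m$. The polynomials of the introduction arise as follows.
\begin{itemize}
\item In case A, $\fG(w_0ww_0,(m,m-1,\dots,1))$ is the Grothendieck polynomial $\fG_w$ \cite{fk94}. The same expression in case Inv is $\widehat\fG_w$. It equals the sum of $\pm\fG_v$ over all $v\in S_m$ such that the Demazure product of $v^{-1}$ and $v$ is $w$.
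\item In cases B and C, $\fG(w,(m^N,n,n-1,\dots,1))$ is $\fG^{\mathrm B}_w$ or $\fG^{\mathrm C}_w$, in $N$ symmetric variables and $n$ further variables. This is the definition of \cite{kn17}, with $\beta=-1$ and the equivariant parameters set to zero; their generator of index $i$ is our $\sigma_{n-i}$. The number $N$ is arbitrary. Grassmannian elements give $GP_\lambda$ and $GQ_\lambda$.
\end{itemize}

We need the following evaluations at the longest element. Here $s_\lambda$, $P_\lambda$, and $Q_\lambda$ are the Schur, Schur $P$-, and Schur $Q$-polynomials in $x_1,\dots,x_N$.

\begin{thm}[\cite{sta84} for A; \cite{hai92,bh95,fk96,lam96} for B and C; \cite{hmp19} for Inv]
\label{thm:longest}
The polynomial $\fS(w_0,(m^N))$ equals $s_{(m-1,m-2,\dots,1)}$ in case A, $P_{(m-1,m-3,\dots)}$ in cases B and Inv, and $Q_{(m-2,m-4,\dots)}$ in case C.
\end{thm}

\subsection*{Chern numbers of Schubert varieties}
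\begin{lem}
\label{lem:pieri}
Let $\mathcal G$ be a Grassmannian, a Lagrangian Grassmannian, or a component of the variety of maximal isotropic subspaces of an even-dimensional quadratic space. Let $\mathcal Q$ be its tautological quotient bundle and $X_\lambda$ its Schubert variety of shape $\lambda$ and dimension $|\lambda|$. Then $\sum_\alpha\bx^\alpha\int_{X_\lambda}\prod_ic_{\alpha_i}(\mathcal Q)$ equals $s_\lambda$, $P_\lambda$, or $Q_\lambda$, respectively.
\end{lem}
\begin{proof}
In the usual presentations of $H^*(\mathcal G)$, the class $c_k(\mathcal Q)$ is $s_{(k)}$, $Q_{(k)}$, or $Q_{(k)}$, and the basis dual to the $[X_\lambda]$ is given by $s_\lambda$, $Q_\lambda$, or $P_\lambda$, respectively \cite{pra91}. Now apply the Cauchy identities \cite[I.4, III.8]{mac95}.
\end{proof}

\subsection*{Multidegrees}
All varieties are complex. Let the torus $T=(\CC^*)^{d+1}$ act on a vector space $E$ so that each coordinate has weight $u_i$ or $u_i+t$ for some $i\in[d]$. The \definition{multidegree} $[Y]\in\ZZ[u_1,\dots,u_d,t]$ of a $T$-stable subscheme $Y\subseteq E$ is its equivariant class. It is constant in $T$-stable flat families and additive over top-dimensional components counted with multiplicity. For a coordinate subspace it is the product of the weights of the vanishing coordinates. See \cite[Ch.~8]{ms05}.

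Let $\mathcal P$ be the set of polynomials with nonnegative integer coefficients in the linear forms $u_i$ and $u_i+t$. Write $f\succeq g$ if $f-g\in\mathcal P$. We will use two properties of this order:
\begin{align}
f\succeq g\ \text{ and }\ f|_{t=0}=g|_{t=0}\quad&\Longrightarrow\quad f=g,\label{eqn:rigid}\\
u_if\succeq u_ig\quad&\Longrightarrow\quad f\succeq g.\label{eqn:cancel}
\end{align}
For \eqref{eqn:rigid}, evaluate at $t=0$ and $u_1=\dots=u_d=1$. For \eqref{eqn:cancel}, set $u_i=0$ and all other variables to $1$; this shows that every term in a positive expression for $u_i(f-g)$ has the factor $u_i$.

A \definition{basis} of an irreducible variety $Y\subseteq E$ is a set of coordinates forming a transcendence basis of $\CC(Y)$. These are the bases of a matroid, in which the rank of a set of coordinates is the dimension of the corresponding projection of $Y$.

\begin{lem}
\label{lem:multidegree}
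Let $Y\subseteq E$ be an irreducible $T$-stable variety.
\begin{enumerate}
\item We have $[Y]\in\mathcal P$. A monomial occurs in $[Y]$ if and only if, for some basis $B$, it occurs in the product of the weights of the coordinates outside $B$.
\item Let $Y_\epsilon$ be obtained from $Y$ by dividing a chosen set of coordinates by $\epsilon$. If the limit $\lim_{\epsilon\to0}Y_\epsilon$ contains distinct irreducible varieties $Z_1,\dots,Z_s$ of dimension $\dim Y$, then $[Y]\succeq[Z_1]+\dots+[Z_s]$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $I$ be the ideal of $Y$. For any term order, $[Y]$ is a positive integer combination of the classes of the coordinate subspaces $\CC^B$ with $|B|=\dim Y$ and $\mathrm{in}(I)\cap\CC[B]=0$. Such a set $B$ satisfies $I\cap\CC[B]=0$, so it is a basis. Conversely, a given basis $B$ occurs for any order that eliminates the other coordinates. This proves (1). In (2), each $Z_j$ is a component of the flat limit, and the other components have classes in $\mathcal P$ by (1).
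\end{proof}

\subsection*{M-convexity and Lorentzian polynomials}
The \definition{support} $\supp(f)$ of a polynomial is the set of its exponent vectors, and $f$ has \definition{SNP} if $\supp(f)$ contains all lattice points of its convex hull. A finite set is \definition{M-convex} if it is the set of lattice points of an integral generalized permutahedron \cite[Ch.~4]{mur03}. Such a set $S$ has constant coordinate sum, and among lattice points with that sum it is cut out by the inequalities $\alpha(J)\le\max_{\beta\in S}\beta(J)$. Here $\alpha(J)=\sum_{i\in J}\alpha_i$.

For $\fG=\sum_\alpha(-1)^{|\alpha|-\ell}c_\alpha\bx^\alpha$, the \definition{homogenization} is $\widetilde\fG=\sum_\alpha c_\alpha\bx^\alpha x_0^{\deg\fG-|\alpha|}$. The \definition{normalization} of a polynomial divides each monomial by the product of the factorials of its exponents. We refer to \cite{bh20} for the definition of \definition{Lorentzian} polynomials and use only the following facts.

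\begin{thm}[{\cite[\S2, Thm 4.6]{bh20}}]
\label{thm:lorentzian}
If $H_1,\dots,H_r$ are nef divisor classes on an irreducible projective variety $Z$, then $\int_Z(y_1H_1+\dots+y_rH_r)^{\dim Z}$ is Lorentzian. Lorentzian polynomials have M-convex support, and they remain Lorentzian after taking a partial derivative or setting a variable to zero.
\end{thm}

\section{Construction and degeneration of the varieties}

In this section we construct the varieties of Theorem~\ref{thm:multidegree} and prove that the asserted formula is a lower bound for their multidegrees (Proposition~\ref{prop:lower}).

Let $V=\CC^m$, with standard basis $e_1,\dots,e_m$, and let $F_b=\Span(e_1,\dots,e_b)$. Permutations act by $we_i=e_{w(i)}$. Define a symmetric bilinear form on $V$ by $(e_i,e_j)=\delta_{j,\bar\imath}$ in cases B and C, and by $(e_i,e_j)=\delta_{j,w(i)}$ in case Inv.

\begin{defn}
\label{defn:space}
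For $w\in W$, let $M_w$ be the space of $m\times m$ matrices $\xi$ such that $\xi_{ij}=0$ unless $i<j$ and $w(i)>w(j)$. In case A, let $\fn_w=M_w$. In cases B and Inv, let $\fn_w$ be the space of self-adjoint elements of $M_w$. In case C, let $\fn_w$ be the space of skew-adjoint elements of $M_w$.
\end{defn}

Explicitly, the conditions are $\xi_{ij}=\xi_{\bar\jmath\bar\imath}$ in case B, $\xi_{ij}=-\xi_{\bar\jmath\bar\imath}$ in case C, and $\xi_{ij}=\xi_{w(j),w(i)}$ in case Inv. We call the two positions in such a condition \definition{mirror images}. The mirror image of an inversion of $w$ is again an inversion. The data attached to $\fG(w,\bb)$ in the introduction are $\fn=\fn_w$ and $U_i=F_{b_i}$.

\begin{lem}
\label{lem:kernel}
Let $k$ be a descent of $w$. Then $\xi_{k,k+1}$ is a nonzero functional on $\fn_w$, and its kernel is $g\,\fn_{w^k}\,g^{-1}$. Here $g=\sigma_k$ in cases A, B, and C, while in case Inv $g$ is an element of $\GL(\Span(e_k,e_{k+1}))$ fixing the other basis vectors. Consequently $\dim\fn_w=\ell(w)$.
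\end{lem}
\begin{proof}
The functional is nonzero because $(k,k+1)$ is an inversion, and in case C it is not its own mirror image.

First suppose that we are not in case Inv with $w(k)=k+1$, and take $g=s_k$ in case Inv. Delete $(k,k+1)$ and its mirror image, if there is one, from the inversion set of $w$. In case C with $k\in\{n,n+1\}$, also delete $(n,n+2)$, where every element of $\fn_w$ vanishes. Applying $g$ to the remaining pairs gives the inversion set of $w^k$. Conjugation by $g$ also exchanges the adjointness conditions for $w$ and $w^k$, so the kernel is as claimed.

Now suppose that $w(k)=k+1$ in case Inv. Then $w^k$ fixes $k$ and $k+1$, and its inversions are those of $w$ other than $(k,k+1)$. Rows $k$ and $k+1$ of $M_{w^k}$ have the same zero pattern, as do columns $k$ and $k+1$. Hence $\GL(\Span(e_k,e_{k+1}))$ normalizes $M_{w^k}$. The bilinear forms for $w$ and $w^k$ differ only on this plane, where both are nondegenerate. We take $g$ to be an isometry between them.

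The dimension formula follows by induction on $\ell(w)$.
\end{proof}

\begin{defn}
Let $\fn$ be a linear space of matrices and $\bU=(U_1,\dots,U_d)$ a list of $\fn$-stable subspaces of $V$. Let $Y(\fn;\bU)\subseteq\bigoplus_i(U_i\oplus U_i)$ be the closure of the image of
\[
\varphi\colon(\xi,p_1,\dots,p_d)\longmapsto(p_i,q_i)_{i\in[d]},\qquad q_i=\xi p_i.
\]
Give $p_i$ weight $u_i+t$ and $q_i$ weight $u_i$. Set $D(\fn;\bU)=[Y(\fn;\bU)]$ if this variety has the \definition{expected dimension} $\dim\fn+\sum_i\dim U_i$, and $D(\fn;\bU)=0$ otherwise.
\end{defn}

The variety is irreducible, and it is $T$-stable because $\fn$ is closed under scaling. The fibers of $\varphi$ are affine spaces, so $\varphi$ is birational onto $Y(\fn;\bU)$ when the dimension is the expected one. Clearly $D(g\fn g^{-1};g\bU)=D(\fn;\bU)$ for $g\in\GL(V)$. We abbreviate
\[
D(w,\bb)=D(\fn_w;F_{b_1},\dots,F_{b_d}),\qquad R(w,\bb)=\sum_Pt^{|P|-\ell(w)}\prod_iu_i^{b_i-\wt(P)_i},
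\]
where $P$ runs over the subwords of $Q(\bb)$ with product $w$. Theorem~\ref{thm:multidegree} asserts that $D(w,\bb)=R(w,\bb)$.

\begin{exa}
\label{exa:running}
In case B with $n=2$, take $w=\sigma_2\sigma_1=3142$ and $\bb=(4,2)$. The word $Q(\bb)$ is $(1,2,3\mid1)$, and $\fG(w,\bb)=x_1^2+x_1x_2-x_1^2x_2$. An element of $\fn_w$ has entries $\xi_{12}=\xi_{34}=a$ and $\xi_{14}=c$. Calling the two pairs of vectors $(p,q)$ and $(p',q')$, we have
\[
q=(ap_2+cp_4,\,0,\,ap_4,\,0),\qquad q'=(ap'_2,\,0).
\]
Thus $Y$ is defined by $q_2=q_4=q'_2=0$ and $q_3p'_2=q'_1p_4$. Its multidegree is
\[
u_1^2u_2(u_1+u_2+t)=u_1^2u_2^2+u_1^3u_2+tu_1^2u_2=R(w,\bb).
\]
\end{exa}

In the next three lemmas, one subspace is singled out and the others are collected in a list $\bU$. We write $(p,q)$ for the pair of vectors in the distinguished subspace, $p_j$ and $q_j$ for their coordinates, and $u+t$ and $u$ for their weights.

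Each proof exhibits subvarieties of a limit as in Lemma~\ref{lem:multidegree}(2), one for each term of an inequality. Terms equal to zero are ignored. The subvariety for a nonzero term has the dimension expected of the variety being degenerated, so the latter does have the expected dimension.

\begin{lem}
\label{lem:restrict}
If $U'\subseteq U$ are $\fn$-stable and $\dim U/U'=c$, then $D(\fn;\bU,U)\succeq u^cD(\fn;\bU,U')$.
\end{lem}
\begin{proof}
Write $U=U'\oplus U''$ and $p=p'+p''$, and divide the coordinates of $p''$ by $\epsilon$. Substitute $\epsilon p''$ for $p''$ in the parametrization $\varphi$ and let $\epsilon\to0$. We find that the limit contains $Y(\fn;\bU,U')\times(U''\oplus0)$, whose class is $u^cD(\fn;\bU,U')$.
\end{proof}

\begin{lem}
\label{lem:one-letter}
Let $k$ be a descent of $w$, with $k\notin\{n,n+1\}$ in case C, and let $g$ be as in Lemma~\ref{lem:kernel}. For any list $\bU$ of $\fn_w$-stable subspaces,
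\[
D(\fn_w;\bU,F_{k+1})\succeq(u+t)\,D(\fn_w;\bU,F_k)+D(\fn_{w^k};g^{-1}\bU,F_k).
\]
\end{lem}
\begin{proof}
Let $\fn'$ be the kernel of $a=\xi_{k,k+1}$. Fix $\xi_0\in\fn_w$ on which this functional is $1$, and write $\xi=\xi'+a\xi_0$ with $\xi'\in\fn'$. Since $p\in F_{k+1}$, we have $q_k=ap_{k+1}$ and $q_{k+1}=0$. Divide $q_k$ by $\epsilon$.

Substituting $\epsilon p_{k+1}$ for $p_{k+1}$ shows that the limit contains the variety $Z_1$ obtained from $Y(\fn_w;\bU,F_k)$ by allowing $q_k$ to be arbitrary, with $p_{k+1}=q_{k+1}=0$. The coordinate $q_k$ vanishes on $Y(\fn_w;\bU,F_k)$, so freeing it divides the class by $u$. The two further equations multiply the class by $u(u+t)$. Hence $[Z_1]=(u+t)D(\fn_w;\bU,F_k)$.

Substituting $\epsilon a$ for $a$ shows that the limit also contains the variety $Z_2$ obtained from $Y(\fn';\bU,F_{k+1})$ by allowing $q_k$ to be arbitrary. Our assumption on $k$ ensures that $gF_{k+1}=F_{k+1}$. By Lemmas~\ref{lem:kernel} and~\ref{lem:restrict},
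\[
u\,[Z_2]=D(\fn';\bU,F_{k+1})=D(\fn_{w^k};g^{-1}\bU,F_{k+1})\succeq u\,D(\fn_{w^k};g^{-1}\bU,F_k),
\]
and we cancel $u$ using \eqref{eqn:cancel}. Finally $Z_1\ne Z_2$, because $p_{k+1}$ vanishes on $Z_1$ and not on $Z_2$.
\end{proof}

In case C, the two middle letters must be removed together.

\begin{lem}
\label{lem:two-letters}
In case C, let $k=n+1$ be a descent of $w$, and let $g=(n,n+2)$. For any list $\bU$ of $\fn_w$-stable subspaces,
\[
D(\fn_w;\bU,F_{n+2})\succeq(u+t)^2D(\fn_w;\bU,F_n)+(2u+t)\,D(\fn_{w^k};g^{-1}\bU,F_n).
\]
\end{lem}
\begin{proof}
Put $a=\xi_{n,n+1}=-\xi_{n+1,n+2}$, and write $\xi=\xi'+a\xi_0$ with $\xi'\in\fn'=\ker a$ as before. Since $\xi_{n,n+2}=0$, we have
\[
q_n=ap_{n+1},\qquad q_{n+1}=-ap_{n+2},\qquad q_{n+2}=0.
\]
Divide $q_n$ and $q_{n+1}$ by $\epsilon$.

Substitute $\epsilon p_{n+1}$ and $\epsilon p_{n+2}$ for $p_{n+1}$ and $p_{n+2}$. The limit then contains the variety $Z_1$ obtained from $Y(\fn_w;\bU,F_n)$ by allowing $q_n$ and $q_{n+1}$ to be arbitrary, with $p_{n+1}=p_{n+2}=q_{n+2}=0$. Its class is $(u+t)^2D(\fn_w;\bU,F_n)$.

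Substitute $\epsilon a$ for $a$ instead. The limit then contains the closure $Z_2$ of the set of points obtained by applying $\varphi$ with $\xi'$ in place of $\xi$, and then replacing $(q_n,q_{n+1})=(0,0)$ by $(ap_{n+1},-ap_{n+2})$. We have $Z_2\neq Z_1$, since $p_{n+2}$ does not vanish on $Z_2$.

To bound $[Z_2]$ we degenerate again. Divide $p_n$, $p_{n+1}$, and $q_n$ by $\epsilon$, and substitute $\epsilon p_n$ and $\epsilon p_{n+1}$ for $p_n$ and $p_{n+1}$. Let $Y'=Y(\fn';\bU,gF_n)$, where $gF_n=F_{n-1}+\CC e_{n+2}$. The limit of $Z_2$ contains all points of $Y'\times\CC^4$ whose last four coordinates have the form
\[
(p_n,p_{n+1},q_n,q_{n+1})=(p_n,\,p_{n+1},\,ap_{n+1},\,-ap_{n+2}).
\]
Consider the divisor of $q_np_{n+2}+q_{n+1}p_{n+1}$ on $Y'\times\CC^4$. Where $p_{n+2}\ne0$ we can solve for $q_n$, so there the divisor is reduced and irreducible and consists of the points above. The function $p_{n+2}$ is not identically zero on $Y'$, so the part of the divisor where $p_{n+2}=0$ has codimension at least two in $Y'\times\CC^4$. Thus the divisor is prime and lies in the limit. Its equation has weight $2u+t$, and so
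\[
[Z_2]\succeq(2u+t)[Y']=(2u+t)\,D(\fn_{w^k};g^{-1}\bU,F_n).\qedhere
\]
\end{proof}

We now match these inequalities with the recursion for subwords.

\begin{defn}
A weakly decreasing sequence $\bb$ is \definition{admissible} if it satisfies the following conditions. In cases B and C, each entry before the last nonzero one equals $m$ or is at most $n$. In case C, no entry equals $n+1$.

A \definition{move} on an admissible $\bb$ starts by choosing an index $i$. This may be the last index with $b_i>0$ or, in cases A and Inv, any index with $b_{i+1}\le b_i-2$. The \definition{letter} of the move is $k=b_i-1$. The move replaces $b_i$ by $b_i-c$, where $c=2$ if $k=n+1$ in case C, and $c=1$ otherwise.
\end{defn}

The result $\bb'$ of a move is admissible. We regard $k=0$ as a letter which is never a descent, and put $\gamma_1=1$ and $\gamma_2=2u_i+t$. Then
\begin{equation}
\label{eqn:recursion}
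R(w,\bb)=\begin{cases}(u_i+t)^cR(w,\bb')+\gamma_c\,R(w^k,\bb')&\text{if $k$ is a descent of $w$},\\ u_i^c\,R(w,\bb')&\text{otherwise.}\end{cases}
\end{equation}
To see this for $c=1$ and $k\geq1$, note that the letter being removed either ends $Q(\bb)$ or commutes with everything after it. Subwords omitting it contribute $u_iR(w,\bb')$. A subword can use it only when $k$ is a descent, and then the other letters have product $w$ or $w^k$. These subwords contribute $tR(w,\bb')+R(w^k,\bb')$. For $c=2$, apply this argument twice, using $\sigma_n=\sigma_{n+1}$.

Call $(w,\bb)$ \definition{tight} if $D(w,\bb)=R(w,\bb)$.

\begin{prop}
\label{prop:lower}
Let $\bb$ be admissible.
\begin{enumerate}
\item We have $D(w,\bb)\succeq R(w,\bb)$ for all $w\in W$.
\item Suppose that $(w,\bb)$ is tight, and that a move with letter $k$ takes $\bb$ to $\bb'$. Then $(w,\bb')$ is tight. If $k$ is a descent of $w$, then $(w^k,\bb')$ is also tight.
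\end{enumerate}
\end{prop}
\begin{proof}
Consider a move at index $i$ whose letter $k$ is a descent. No entry $b_j$ with $j\ne i$ equals $k$. In cases B and C no such entry equals $m-k$ either: a nonzero entry $b_j\neq m$ satisfies $k<b_j\le n<m-k$. So the element $g$ of Lemma~\ref{lem:kernel} preserves $F_{b_j}$ for all $j\ne i$. Lemmas~\ref{lem:restrict}, \ref{lem:one-letter}, and~\ref{lem:two-letters} now show that \eqref{eqn:recursion} holds for every move with $D$ in place of $R$ and $\succeq$ in place of equality.

If $\bb=(0,\dots,0)$, then $D$ and $R$ both equal $1$ for $w=\mathrm{id}$ and $0$ otherwise. Part (1) follows by induction on $\sum_ib_i$.

For (2), the difference $\Delta=D-R$ takes values in $\mathcal P$ and satisfies the same inequalities as $D$. If $\Delta(w,\bb)=0$, then each term on the right side of the inequality must vanish.
\end{proof}

\section{The multidegree formula}

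In this section we prove Theorem~\ref{thm:multidegree}. By \eqref{eqn:rigid} and Proposition~\ref{prop:lower}(1), tightness can be checked at $t=0$, where the multidegree is a generating function for Chern numbers. For a vector bundle $\mathcal Q$ of rank $b$, write $c(\mathcal Q;u)=\sum_jc_j(\mathcal Q)u^{b-j}$.

\begin{lem}
\label{lem:chern}
Let $\fn\to\Gamma$ be a birational morphism to an irreducible projective variety. Suppose that the trivial bundle $U_i\oplus U_i$ on $\Gamma$ has a subbundle $\mathcal S_i$ whose fiber at $\xi\in\fn$ is the graph of $\xi|_{U_i}$, and let $\mathcal Q_i$ be the quotient. Then
\[
D(\fn;\bU)|_{t=0}=\int_\Gamma\prod_ic(\mathcal Q_i;u_i).
\]
\end{lem}
\begin{proof}
Setting $t=0$ restricts to the subtorus acting on each $U_i\oplus U_i$ by scalars. Let it act trivially on $\Gamma$. The total space of $\bigoplus_i\mathcal S_i$ has equivariant class $\prod_ic(\mathcal Q_i;u_i)$ in $\Gamma\times\bigoplus_i(U_i\oplus U_i)$. It maps properly onto $Y(\fn;\bU)$, birationally if that variety has the expected dimension and with positive-dimensional fibers otherwise. So its class pushes forward to $D(\fn;\bU)|_{t=0}$.
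\end{proof}

In case A, let $\mathcal G=\Gr(m,V\oplus V)$. In the other cases, use the form $(e_i,e_j)=\delta_{j,\bar\imath}$ to define
\[
\langle(p,q),(p',q')\rangle=(q,p')\mp(p,q')
\]
on $V\oplus V$, with the minus sign in cases B and Inv and the plus sign in case C. This form is symplectic in cases B and Inv, and symmetric in case C. Let $\mathcal G$ be the component containing $V\oplus0$ of the variety of maximal isotropic subspaces. Taking graphs identifies the self-adjoint matrices, or in case C the skew-adjoint matrices, with an open subset of $\mathcal G$.

\begin{prop}
\label{prop:stable}
The pair $(w,(m^N))$ is tight for all $w\in W$ and $N\ge0$.
\end{prop}
\begin{proof}
We start with $w_0$. Consider the complete flag
\[
F_1\oplus0\subset F_1\oplus F_1\subset F_2\oplus F_1\subset F_2\oplus F_2\subset\cdots
\]
in $V\oplus V$. Outside case A it is self-perpendicular, because $(F_a\oplus F_b)^\perp=F_{m-b}\oplus F_{m-a}$. The Schubert cell of $V\oplus0$ in $\mathcal G$ with respect to this flag consists of the graphs of strictly upper triangular matrices that lie in $\mathcal G$. This cell is $\fn_{w_0}$.

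The matrix $(\xi_{i\bar\jmath})$ is supported on $i+j\le m$. It is arbitrary in case A, symmetric in cases B and Inv, and skew-symmetric in case C. Counting its free entries by rows, we find that the cell has shape $(m-1,m-2,\dots,1)$, $(m-1,m-3,\dots)$, or $(m-2,m-4,\dots)$, respectively. Lemmas~\ref{lem:chern} and~\ref{lem:pieri} and Theorem~\ref{thm:longest} show that $D(w_0,(m^N))$ and $R(w_0,(m^N))$ agree at $t=0$. So $(w_0,(m^N))$ is tight for all $N$.

Next suppose that $(w,(m^{N+1}))$ is tight and that $k$ is a descent of $w$. In case C we may assume $k\ne n$, since $w^n=w^{n+1}$. Lower the last entry from $m$ to $0$ by moves, applying Proposition~\ref{prop:lower}(2) each time and passing from $w$ to $w^k$ at the move with letter $k$. This shows that $(w^k,(m^N))$ is tight. Every element other than $w_0$ has a letter that is not a descent, so it has the form $w^k$ with $k$ a descent of $w$. The result follows by downward induction on length.
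\end{proof}

\begin{prop}
\label{prop:flagged-A}
In cases A and Inv, $(w,(m^N,m,m-1,\dots,1))$ is tight for all $w\in W$ and $N\ge0$.
\end{prop}
\begin{proof}
Start from the tight pair $(w,(m^{N+m}))$. Use moves to lower the last entry to $1$, then the entry before it to $2$, and so on. Apply Proposition~\ref{prop:lower}(2) at each move, keeping $w$ fixed.
\end{proof}

In cases B and C these moves are not available, since each generator occurs on both sides of the middle of a row. We use a fibration over a variety from case A instead.

\begin{prop}
\label{prop:flagged-top}
In cases B and C, $(w_0,(m^N,n,n-1,\dots,1))$ is tight for all $N\ge0$.
\end{prop}
\begin{proof}
Set $t=0$ throughout this proof. Let $\mathbf a=(n,n-1,\dots,1)$, $L=F_n$, and $\mathcal H=\Gr(n,L\oplus L)$. A subscript $\mathrm A$ refers to case A for the group $S_n$, whose longest element we call $v_0$. For $v\in S_n$, let $\Gamma_v\subseteq\mathcal H$ be the closure of the set of graphs of elements of $M_v$.

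\textbf{Step 1: an identity in $H_*(\mathcal H)$.} Let $\Gamma$ be the closure of $M_{v_0}$ in $\prod_{b=1}^n\Gr(b,F_b\oplus F_b)$, embedded by the graphs of its restrictions, and let $f\colon\Gamma\to\mathcal H$ be the projection. Let $\chi$ be the product of the classes $c(\mathcal Q_i;u_i)$ on $\Gamma$ belonging to the rows of $\mathbf a$. For $v\in S_n$, put $\kappa_v=R_{\mathrm A}(v^{-1}v_0,\mathbf a)$, in the variables of these same rows. We claim that
\begin{equation}
\label{eqn:pushforward}
f_*(\chi\cap[\Gamma])=\sum_{v\in S_n}\kappa_v[\Gamma_v].
\end{equation}
Pair both sides with $\prod_{j=1}^Kc(\mathcal Q;u'_j)$, where $\mathcal Q$ is the quotient bundle of $\mathcal H$ and the $u'_j$ are new variables. By Lemma~\ref{lem:chern}, the results are $D_{\mathrm A}(v_0,(n^K,\mathbf a))$ and $\sum_v\kappa_vD_{\mathrm A}(v,(n^K))$. Propositions~\ref{prop:flagged-A} and~\ref{prop:stable} allow us to replace $D_{\mathrm A}$ by $R_{\mathrm A}$ in both. The two expressions then agree, as one sees by cutting a reduced subword after row $K$. The Chern classes of $\mathcal Q$ generate $H^*(\mathcal H)$ and $K$ is arbitrary, so \eqref{eqn:pushforward} follows.

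\textbf{Step 2: a bundle over $\mathcal H$.} The space $L\oplus L$ is isotropic in $V\oplus V$. Let
\[
\pi\colon\mathcal Z=\{(S',S)\in\mathcal H\times\mathcal G\colon S'\subseteq S\}\longrightarrow\mathcal H
\]
be the projection. It is a fiber bundle. The fiber is the Lagrangian Grassmannian of $\CC^{2n}$ in case B, and one family of maximal isotropic subspaces of $\CC^{2n+2}$ in case C. In either case it is irreducible of dimension $\binom{n+1}2$.

For $v\in S_n$, let $\tilde v\in W$ be the element with $\tilde v(i)=m-n+v(i)$ for $i\le n$. Then $\tilde v_0=w_0$ and $\ell(\tilde v)=\ell(v)+\binom{n+1}2$, and $\xi|_L\in M_v$ for every $\xi\in\fn_{\tilde v}$. Sending $\xi$ to the graphs of $\xi|_L$ and $\xi$ therefore gives an injective morphism $\fn_{\tilde v}\to\pi^{-1}(\Gamma_v)$. The target is irreducible of the same dimension, so this morphism is birational. In the same way, $\fn_{w_0}$ maps birationally to $\Gamma\times_{\mathcal H}\mathcal Z$.

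Put $\theta=\pi_*\prod_{i=1}^Nc(\mathcal Q_{\mathcal G};u_i)$, where $\mathcal Q_{\mathcal G}$ is the quotient bundle of $\mathcal G$. Lemma~\ref{lem:chern}, the projection formula, and \eqref{eqn:pushforward} give
\[
D(w_0,(m^N,\mathbf a))=\int_\Gamma f^*\theta\cdot\chi=\sum_v\kappa_v\int_{\Gamma_v}\theta=\sum_v\kappa_v\,D(\tilde v,(m^N)).
\]
By Proposition~\ref{prop:stable}, the last sum is $\sum_v\kappa_vR(\tilde v,(m^N))$. The rows of $\mathbf a$ contain only letters $k<n$, and $\tilde v\sigma_k=\widetilde{vs_k}$ for such $k$. Cutting a reduced subword for $w_0$ after row $N$ identifies the sum with $R(w_0,(m^N,\mathbf a))$.
\end{proof}

\begin{restateD}
Write $\fG=\sum_\alpha(-1)^{|\alpha|-\ell}c_\alpha\bx^\alpha$. The multidegree of the irreducible variety $Y$ is
\[
[Y]=\sum_\alpha c_\alpha\, t^{|\alpha|-\ell}\prod_{i=1}^d u_i^{\dim U_i-\alpha_i}.
\]
\end{restateD}
\begin{proof}
Since $\fG\neq0$, it suffices to show that the pair defining $\fG$ is tight. Cases A and Inv are Proposition~\ref{prop:flagged-A}. In cases B and C we descend from $w_0$ by removing the \emph{first} row.

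Fix $\bb=(m^N,n,\dots,1)$, and let $\mathbf F$ be the list of subspaces $F_{b_i}$. Since $w_0$ is central in $W$, the permutation $w_0w$ carries the inversions of $w$ to those of $w^{-1}$, and it preserves the bilinear form. So it conjugates $\fn_w$ to $\fn_{w^{-1}}$. For $0\le j\le m$, with $j\ne n+1$ in case C, define
\[
D_j(w)=D(\fn_{w^{-1}};F_j,\,w_0w\mathbf F),
\]
and call the variable of the first subspace $u$. Then $D_0(w)=D(w,\bb)$ and $D_m(w)=D(w,(m,\bb))$.

Let $R_j(w)$ be defined like $R(w,(j,\bb))$, but with the first row written in the order $(j-1,\dots,2,1)$. Then $R_0(w)=R(w,\bb)$. Also $R_m(w)=R(w,(m,\bb))$, because $\sigma_k=\sigma_{m-k}$. Let $k=j-1$, and let $c$ and $\gamma_c$ be as in \eqref{eqn:recursion}, with $u$ in place of $u_i$. Reversing a word inverts its product, so removing the first $c$ letters gives
\[
R_j(w)=\begin{cases}(u+t)^cR_{j-c}(w)+\gamma_c\,R_{j-c}(\sigma_kw)&\text{if $k$ is a descent of $w^{-1}$},\\ u^c\,R_{j-c}(w)&\text{otherwise.}\end{cases}
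\]
The polynomials $D_j(w)$ satisfy the same relations with $\succeq$ in place of equality. This follows from Lemmas~\ref{lem:restrict}, \ref{lem:one-letter}, and~\ref{lem:two-letters} applied to $w^{-1}$, because $(w^{-1})^k=(\sigma_kw)^{-1}$ and $\sigma_k^{-1}w_0w\mathbf F=w_0(\sigma_kw)\mathbf F$.

We have $D_0(w)\succeq R_0(w)$ by Proposition~\ref{prop:lower}(1). Hence $D_j(w)\succeq R_j(w)$ for all $j$ and $w$, and equality on the left side of a relation forces equality for each term on its right side. Lowering $j$ from $m$ to $0$, we conclude that if $(w,(m,\bb))$ is tight and $\ell(\sigma_kw)<\ell(w)$, then $(\sigma_kw,\bb)$ is tight. Proposition~\ref{prop:flagged-top} holds for every $N$, so downward induction on length completes the proof.
\end{proof}

\section{M-convexity and inequalities for the support}

In this section we deduce the remaining results from Theorem~\ref{thm:multidegree}. We keep its notation and write $b_i=\dim U_i$.

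\begin{restateA}
Let $\fG$ be a nonzero Grothendieck polynomial of type B or C, or an involution Grothendieck polynomial. Then the normalization of the homogenization $\widetilde\fG$ is Lorentzian. In particular, $\widetilde\fG$ has M-convex support.
\end{restateA}
\begin{proof}
Let $e=\deg\fG-\ell$ and $X=\PP^{b_1}\times\dots\times\PP^{b_d}\times\PP^e$, with hyperplane classes $u_1,\dots,u_d,t$. The bundle
\[
\mathcal E=\bigoplus_{i=1}^d\bigl(U_i\otimes\mathcal O(u_i+t)\bigr)\oplus\bigl(U_i\otimes\mathcal O(u_i)\bigr)
\]
is globally generated. Since $Y$ is a $T$-stable cone, it defines a Zariski locally trivial bundle of cones $\mathcal Y\subseteq\mathcal E$ with fiber $Y$. Choose a surjection $\mathcal O_X^{K+1}\to\mathcal E$ with $K\ge\operatorname{rank}\mathcal E$, and set
\[
Z=\{(y,[s])\in X\times\PP^K\colon s(y)\in\mathcal Y\}.
\]
The evaluation map $X\times\CC^{K+1}\to\mathcal E$ is an affine space bundle. Hence $Z$ is irreducible, and its class is obtained from $[Y]$ by replacing each $u_i$ with $u_i+h$, where $h$ is the hyperplane class of $\PP^K$.

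It follows that $\int_Zh^Kt^j\prod_iu_i^{\alpha_i}$ is the coefficient of $t^{e-j}\prod_iu_i^{b_i-\alpha_i}$ in $[Y]$. By Theorem~\ref{thm:multidegree}, this is $c_\alpha$ if $j=\deg\fG-|\alpha|$ and zero otherwise. So the normalization of $\widetilde\fG$ equals
\[
\frac{\partial^K}{\partial z^K}\,\frac1{(\dim Z)!}\int_Z\Bigl(zh+x_0t+\sum_ix_iu_i\Bigr)^{\dim Z}.
\]
The classes $h$, $t$, and $u_i$ are nef, and Theorem~\ref{thm:lorentzian} applies.
\end{proof}

\begin{restateC}
For $\fG$ as in Theorem~\ref{thm:main}, the monomial $\bx^\alpha$ occurs in $\fG$ exactly when
\[
\ell-\rho([d]\setminus J)\le\sum_{i\in J}\alpha_i\le\tau(J)\qquad\text{for all }J\subseteq[d].
\]
Each bound is attained, so $\deg\fG=\tau([d])$. The criterion can be tested in randomized polynomial time.
\end{restateC}
\begin{proof}
Since $\supp(\widetilde\fG)$ is M-convex, $\supp(\fG)$ consists of the lattice points $\alpha$ such that every $\alpha(J)$ lies between its minimum and maximum values on $\supp(\fG)$. We compute these values.

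For a basis $B$ of $Y$, let $B^p_i$ and $B^q_i$ be the numbers of coordinates of $p_i$ and $q_i$ in $B$. The product of the weights of the other coordinates is $\prod_i(u_i+t)^{b_i-B^p_i}u_i^{b_i-B^q_i}$. By Lemma~\ref{lem:multidegree}(1) and Theorem~\ref{thm:multidegree}, we have $\alpha\in\supp(\fG)$ if and only if some basis satisfies
\[
B^p_i+B^q_i-b_i\le\alpha_i\le B^q_i\qquad\text{for all }i.
\]
So the maximum of $\alpha(J)$ is the rank of the set of coordinates of $(q_i)_{i\in J}$, which is $\tau(J)$.

The rank of the set of coordinates of $(p_i,q_i)_{i\notin J}$ is $\sum_{i\notin J}b_i+\rho([d]\setminus J)$. Every basis has $\ell+\sum_ib_i$ elements. Therefore the minimum of $\sum_{i\in J}(B^p_i+B^q_i-b_i)$, which is the minimum of $\alpha(J)$, equals $\ell-\rho([d]\setminus J)$.

For the last claim, note that $\tau(J)$ is the generic rank of the differential
\[
(\xi',p'_1,\dots,p'_d)\longmapsto(\xi'p_i+\xi p'_i)_{i\in J}.
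\]
Thus each of the $2^{d+1}$ numbers $\rho(J)$ and $\tau(J)$ is the generic rank of a matrix with at most $md$ rows, whose entries are linear in $(\xi,p_1,\dots,p_d)$. Choose the free coordinates of this point independently and uniformly from $\{1,\dots,2^{d+3}md\}$. By the Schwartz--Zippel lemma, all the ranks take their generic values with probability at least $3/4$. At any point, the functions $J\mapsto\tau(J)-\alpha(J)$ and $J\mapsto\rho([d]\setminus J)+\alpha(J)$ computed from these matrices are submodular and can be evaluated by Gaussian elimination. They can therefore be minimized in time polynomial in $m$ and $d$ \cite[Ch.~45]{sch03}.
\end{proof}

\begin{exa}
In Example~\ref{exa:running}, the values of $\rho$ on $\{1\}$, $\{2\}$, $\{1,2\}$ are $2$, $1$, $2$, and the values of $\tau$ are $2$, $1$, $3$. The inequalities read $1\le\alpha_1\le2$, $0\le\alpha_2\le1$, and $2\le\alpha_1+\alpha_2\le3$. Their integer solutions are $(2,0)$, $(1,1)$, and $(2,1)$.
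\end{exa}

\begin{restateB}
Every such $\fG$ has SNP and satisfies \eqref{eqn:support}. Each homogeneous component of $\fG$ has, up to sign, a Lorentzian normalization, and the numbers of monomials in these components form a log-concave sequence.
\end{restateB}
\begin{proof}
Theorem~\ref{thm:inequalities} gives SNP. It also gives the inclusion $\supseteq$ in \eqref{eqn:support}, since a lattice point between $\alpha$ and $\beta$ inherits the lower bounds from $\alpha$ and the upper bounds from $\beta$.

For the other inclusion, let $\gamma\in\supp(\fG)$. If $|\gamma|$ is not maximal, apply the exchange property of M-convex sets \cite[Ch.~4]{mur03} at the coordinate $x_0$ to the homogenizations of $\gamma$ and a point of top degree. This shows that some entry of $\gamma$ can be increased by one without leaving the support. Likewise some entry can be decreased if $|\gamma|$ is not minimal. Iterating gives \eqref{eqn:support}.

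The normalized components are obtained from the normalization of $\widetilde\fG$ by differentiating in $x_0$ and then setting $x_0=0$, so they are Lorentzian. Finally, the numbers of lattice points in the consecutive coordinate slices of an integral generalized permutahedron are log-concave \cite[\S2]{cs25}.
\end{proof}

\begin{rem}
\label{rem:veronese}
Cid-Ruiz \cite{cr26} proved an interval property for the $K$-class of any multiprojective variety with rational singularities. M-convexity does not hold in that generality. Let $X\subset\PP^4\times\PP^{14}$ be the graph of the quadratic Veronese embedding. The coefficient of $[\mathcal O_{\PP^a\times\PP^b}]$ in $[\mathcal O_X]$ is the Euler characteristic of $\mathcal O(-3)$ on a general intersection of $a$ hyperplanes and $b$ quadrics in $\PP^4$. It vanishes for $(a,b)=(0,0)$ and $(1,0)$, but not for $(2,0)$ or $(0,1)$. So the support has minimal elements of different degrees, and its homogenization is not M-convex.
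\end{rem}

The direct analogue of our construction in type D gives a different polynomial. Using skew-adjoint matrices of even size, a simple reflection at a tip of the fork of the Dynkin diagram receives the lowest degree term $2(x_1+\dots+x_N)$, whereas its Schubert polynomial is $x_1+\dots+x_N$. We leave the following cases open.

\begin{que}
\label{que:open}
Is the homogenized support M-convex for Grothendieck polynomials of type D, for double Grothendieck polynomials of types B and C, and for the polynomials of \cite{wy17} attached to fixed-point-free involutions?
\end{que}

\begin{thebibliography}{CCLMZ20}

\bibitem[ARY21]{ary21} A.~Adve, C.~Robichaux, and A.~Yong, \emph{An efficient algorithm for deciding vanishing of Schubert polynomial coefficients}, Adv. Math. 383 (2021).

\bibitem[BB05]{bb05} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.

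\bibitem[BH95]{bh95} S.~Billey and M.~Haiman, \emph{Schubert polynomials for the classical groups}, J. Amer. Math. Soc. 8 (1995).

\bibitem[BH20]{bh20} P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. 192 (2020).

\bibitem[CCLMZ20]{cclmz20} F.~Castillo, Y.~Cid-Ruiz, B.~Li, J.~Monta\~no, and N.~Zhang, \emph{When are multidegrees positive?}, Adv. Math. 374 (2020).

\bibitem[CCMM22]{ccmm22} F.~Castillo, Y.~Cid-Ruiz, F.~Mohammadi, and J.~Monta\~no, \emph{$K$-polynomials of multiplicity-free varieties}, arXiv:2212.13091.

\bibitem[CR26]{cr26} Y.~Cid-Ruiz, \emph{On the support of double Grothendieck polynomials}, arXiv:2609.30675.

\bibitem[CS25]{cs25} J.~C.-A.~Chou and L.~Setiabrata, \emph{Newton polytopes of fireworks Grothendieck polynomials}, arXiv:2508.09107.

\bibitem[FK94]{fk94} S.~Fomin and A.~N.~Kirillov, \emph{Grothendieck polynomials and the Yang--Baxter equation}, Formal Power Series and Algebraic Combinatorics, DIMACS, 1994.

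\bibitem[FK96]{fk96} S.~Fomin and A.~N.~Kirillov, \emph{Combinatorial $B_n$-analogues of Schubert polynomials}, Trans. Amer. Math. Soc. 348 (1996).

\bibitem[FMS18]{fms18} A.~Fink, K.~M\'esz\'aros, and A.~St.~Dizier, \emph{Schubert polynomials as integer point transforms of generalized permutahedra}, Adv. Math. 332 (2018).

\bibitem[Hai92]{hai92} M.~Haiman, \emph{Dual equivalence with applications, including a conjecture of Proctor}, Discrete Math. 99 (1992).

\bibitem[HMMS22]{hmms22} J.~Huh, J.~P.~Matherne, K.~M\'esz\'aros, and A.~St.~Dizier, \emph{Logarithmic concavity of Schur and related polynomials}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem[HMP18]{hmp18} Z.~Hamaker, E.~Marberg, and B.~Pawlowski, \emph{Involution words: counting problems and connections to Schubert calculus for symmetric orbit closures}, J. Combin. Theory Ser. A 160 (2018).

\bibitem[HMP19]{hmp19} Z.~Hamaker, E.~Marberg, and B.~Pawlowski, \emph{Schur $P$-positivity and involution Stanley symmetric functions}, Int. Math. Res. Not. (2019).

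\bibitem[HMSS24]{hmss24} E.~S.~Hafner, K.~M\'esz\'aros, L.~Setiabrata, and A.~St.~Dizier, \emph{M-convexity of vexillary Grothendieck polynomials via bubbling}, SIAM J. Discrete Math. 38 (2024).

\bibitem[IN13]{in13} T.~Ikeda and H.~Naruse, \emph{$K$-theoretic analogues of factorial Schur $P$- and $Q$-functions}, Adv. Math. 243 (2013).

\bibitem[KM04]{km04} A.~Knutson and E.~Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math. 184 (2004).

\bibitem[KMY09]{kmy09} A.~Knutson, E.~Miller, and A.~Yong, \emph{Gr\"obner geometry of vertex decompositions and of flagged tableaux}, J. Reine Angew. Math. 630 (2009).

\bibitem[KN17]{kn17} A.~N.~Kirillov and H.~Naruse, \emph{Construction of double Grothendieck polynomials of classical types using IdCoxeter algebras}, Tokyo J. Math. 39 (2017).

\bibitem[Knu05]{knu05} A.~Knutson, \emph{Some schemes related to the commuting variety}, J. Algebraic Geom. 14 (2005).

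\bibitem[Lam96]{lam96} T.~K.~Lam, \emph{$B_n$ Stanley symmetric functions}, Discrete Math. 157 (1996).

\bibitem[Liu10]{liu10} R.~I.~Liu, \emph{Specht modules and Schubert varieties for general diagrams}, Ph.D. thesis, MIT, 2010.

\bibitem[Mac95]{mac95} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MS05]{ms05} E.~Miller and B.~Sturmfels, \emph{Combinatorial commutative algebra}, Springer, 2005.

\bibitem[MSS25]{mss25} K.~M\'esz\'aros, L.~Setiabrata, and A.~St.~Dizier, \emph{On the support of Grothendieck polynomials}, Ann. Comb. (2025).

\bibitem[MTY19]{mty19} C.~Monical, N.~Tokcan, and A.~Yong, \emph{Newton polytopes in algebraic combinatorics}, Selecta Math. 25 (2019).

\bibitem[Mur03]{mur03} K.~Murota, \emph{Discrete convex analysis}, SIAM, 2003.

\bibitem[MW27]{mw27} E.~Marberg and J.~Wen, \emph{On some Grothendieck expansions}, J. Algebra 711 (2027).

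\bibitem[NDW26]{ndw26} K.-H.~Nguyen-Dang and Z.~Wang, \emph{Chern flow and Chern moment algebras}, arXiv:2609.02850.

\bibitem[Paw18]{paw18} B.~Pawlowski, \emph{Cohomology classes of interval positroid varieties and a conjecture of Liu}, Electron. J. Combin. 25 (2018).

\bibitem[Pra91]{pra91} P.~Pragacz, \emph{Algebro-geometric applications of Schur $S$- and $Q$-polynomials}, Topics in invariant theory, Lecture Notes in Math. 1478, Springer, 1991.

\bibitem[RS90]{rs90} R.~W.~Richardson and T.~A.~Springer, \emph{The Bruhat order on symmetric varieties}, Geom. Dedicata 35 (1990).

\bibitem[Sch03]{sch03} A.~Schrijver, \emph{Combinatorial optimization: polyhedra and efficiency}, Springer, 2003.

\bibitem[Sta84]{sta84} R.~P.~Stanley, \emph{On the number of reduced decompositions of elements of Coxeter groups}, European J. Combin. 5 (1984).

\bibitem[WY17]{wy17} B.~Wyser and A.~Yong, \emph{Polynomials for symmetric orbit closures in the flag variety}, Transform. Groups 22 (2017).

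\end{thebibliography}
\end{document}
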